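\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\Vin}{\mathcal{V}_{in}}
\newcommand{\SG}{\Sigma_{\mathcal{G}}}
\newcommand{\lv}{\vec{l}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ind}{ind}

\title[Genericity, nodal and Neumann statistics]{Quantum graphs: a short proof of
genericity and of the nodal and Neumann count statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

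\begin{document}

\begin{abstract}
Alon's thesis establishes three main results on standard quantum graphs. Generically,
an eigenfunction that is not supported on a loop has non-zero values and derivatives at
all interior vertices. The nodal and Neumann surpluses have a joint distribution, which
is symmetric. The nodal surplus of a tree of cycles is binomial, and so is the shifted
Neumann surplus of a $(3,1)$-regular tree.

We give a short, self-contained proof of all three. Genericity follows from one
dimension count, with the edge amplitudes as parameters. Both surpluses are explicit
functions of the vertex data, and the symmetry and the binomial laws follow by changing
the signs of derivatives. We use no earlier genericity theorem, no irreducibility or
connectedness of the secular manifold, no secular determinant and no magnetic field.
\end{abstract}

\maketitle

\section{Introduction}

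On an interval, the $n$th non-constant Neumann eigenfunction has $n$ zeros and $n-1$
interior extrema. On a metric graph both counts stay within a bounded distance of $n$,
and one asks how the deviations are distributed. The thesis \cite{Thesis} answers this
in three main theorems, numbered 5.5, 6.5 and 9.3 there. They are Theorems
\ref{thm:generic}, \ref{thm:symmetry} and \ref{thm:binomial} below, and we prove each
in full. We first review the existing proofs and indicate what replaces them.

\subsection*{Generic eigenfunctions}
Friedlander \cite{Fri} proved that the spectrum is generically simple, and a shorter
argument was outlined by Colin de Verdi\`ere \cite{CdV15}. Berkolaiko and Liu \cite{BL}
showed, by an induction on the graph, that eigenfunctions generically do not vanish at
vertices unless they live on a loop. The extension to derivatives in \cite{Thesis}
builds on these theorems, and adds a study of the connected components of the secular
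manifold, vertex splittings, edge contractions and explicit examples. A later and more
general proof \cite{Alon22} rests on the irreducibility theorem of Kurasov and Sarnak
(see \cite{Kur}).

\subsection*{Nodal and Neumann statistics}
Nodal statistics on graphs were introduced by Gnutzmann, Smilansky and Weber
\cite{GSW}. Existence, symmetry and the binomial law are due to Alon, Band and
Berkolaiko \cite{ABB} for the nodal count, and to Alon and Band \cite{AB} for the
Neumann count. The binomial laws are derived there, and in \cite{Thesis}, from the
nodal magnetic theorem \cite{BW}, a factorization of the secular determinant along a
bridge, local magnetic indices, and spectral positions of Neumann domains.

For discrete graphs, Berkolaiko, Bronski and Goresky \cite{BBG}, building on
\cite{BDF,CdV13}, identified the nodal surplus with the index of a weighted form on the
cycle space. They also observed that this form is diagonal when the cycles are
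disjoint, and offered this as the intuition for the binomial law.

\subsection*{The new proof}
We describe an eigenfunction by its values and derivatives at the vertices, as in
\cite{Alon22}. The main new step is Proposition \ref{prop:dim}. Once the amplitudes on
the edges are fixed, the Kirchhoff conditions decouple into one scalar equation for
each vertex value. A vertex whose equation is trivial gains one parameter, but forces
enough equalities between amplitudes to pay for it. Counting parameters then gives
simplicity, non-vanishing of values and non-vanishing of derivatives together.

The remaining ideas are adapted from earlier work. Lemma \ref{lem:nodal} carries the
formula of \cite{BBG} and its argument over to metric graphs. The sign changes in Lemma
\ref{lem:flip} are the inversion and the cut-flips of \cite{ABB,Thesis}. In our
coordinates they are linear, so no scattering phases are needed to define them or to
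follow their effect on the counts. Lemmas \ref{lem:normal}, \ref{lem:equi} and
\ref{lem:neumann} are versions of known facts, and we include their short proofs.

\subsection*{The structure of the paper}
Sections \ref{sec:prelim} and \ref{sec:secular} set up the notation and the secular
manifold. Each of Sections \ref{sec:generic}, \ref{sec:symmetry} and
\ref{sec:binomial} states and proves one of the three theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Standard graphs}
As in \cite{Thesis}, $\Gamma$ is a finite connected graph with vertex set $\V$ and edge
set $\E$, with $E=|\E|>1$ and no vertex of degree two. Loops and multiple edges are
allowed. The vertices of degree one form the boundary $\partial\Gamma$, and the others
form the set $\Vin$ of interior vertices. Every edge has an interior endpoint. The first
Betti number is $\beta=E-|\V|+1$.

Given lengths $\lv\in\R_+^{\E}$ with sum $L$, the standard graph $\Gamma_{\lv}$ carries
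the operator $-d^2/ds^2$, acting on continuous functions whose outgoing derivatives sum
to zero at each vertex. Its eigenvalues are $k_n^2$, where $0=k_0<k_1\le k_2\le\dots$,
with real eigenfunctions $f_n$. We write $\N=\{1,2,\dots\}$, and $d(A)$ for the natural
density of $A\subset\N$.

\begin{defn}
An eigenfunction is \emph{generic} if its eigenvalue is simple, it is non-zero at every
vertex, and all its outgoing derivatives at interior vertices are non-zero. Let $\G$ be
the set of $n\in\N$ with $f_n$ generic. Let $\Lp$ be the set of $n\in\N$ such that
$k_n^2$ is simple and $f_n$ is supported on a loop.

For $n\in\G$, let $\phi(n)$ and $\mu(n)$ count the zeros of $f_n$ and of $f_n'$ in the
interiors of the edges. The \emph{nodal surplus} is $\sigma(n)=\phi(n)-n$, and the
\emph{Neumann surplus} is $\omega(n)=\mu(n)-n$.
\end{defn}

\subsection{Classical tools}
Let $\T^{\E}=(\R/2\pi\Z)^{\E}$. Besides linear algebra and calculus we use three
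textbook facts.

\begin{enumerate}
\item[(W)] \emph{Weyl's law} \cite{BK}: $\#\{n:k_n\le K\}=LK/\pi+O(1)$. In particular,
every interval of length one contains at most $C=C(\Gamma_{\lv})$ of the $k_n$, counted
with multiplicity.
\item[(K)] \emph{The Kronecker--Weyl theorem} \cite{KN}: if the entries of $\lv$ are
rationally independent and $F$ is Riemann integrable on $\T^{\E}$, then
$K^{-1}\int_0^KF(k\lv)\,dk\to(2\pi)^{-E}\int_{\T^{\E}}F$ as $K\to\infty$.
\item[(S)] \emph{Semialgebraic dimension} \cite[Chapters 2 and 9]{BCR}: images of
semialgebraic sets under semialgebraic maps are semialgebraic. A semialgebraic set of
dimension $r$ is a finite union of smooth manifolds of dimension at most $r$. If a
semialgebraic map from $Y$ onto $Y'$ has all fibres of dimension between $a$ and $b$,
then $a\le\dim Y-\dim Y'\le b$.
\end{enumerate}
When applying (S) we embed $\T^{\E}$ in $\C^{\E}$ by $\kappa\mapsto(e^{i\kappa_e})_e$.

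\section{The secular manifold}\label{sec:secular}

\subsection{Traces}
Each edge $e$ has two half-edges $h$ and $\hat h$. For a real eigenfunction $f$ with
eigenvalue $k^2>0$, and a half-edge $h$ at a vertex $v$, put
\[
x_v=f(v),\qquad y_h=\partial_hf(v)/k,\qquad z_h=x_v+iy_h,
\]
where $\partial_h$ is the outgoing derivative. Along the edge,
$f(s)=x_v\cos ks+y_h\sin ks$. Hence, with $\kappa=k\lv\in\T^{\E}$,
\begin{equation}\label{eq:trace}
\sum_{h\text{ at }v}y_h=0\quad(v\in\V),\qquad\qquad
z_{\hat h}=e^{i\kappa_e}\,\overline{z_h}\quad(e\in\E).
\end{equation}
For any $\kappa\in\T^{\E}$, let $X(\kappa)$ be the space of real solutions $(x,y)$ of
\eqref{eq:trace}. We call them \emph{traces}. For $k>0$, the map $f\mapsto(x,y)$
identifies the $k^2$ eigenspace of $\Gamma_{\lv}$ with $X(k\lv)$. The \emph{amplitude}
of an edge is $m_e=|z_h|^2=|z_{\hat h}|^2$, and
\begin{equation}\label{eq:kappa}
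z_hz_{\hat h}=m_e\,e^{i\kappa_e}.
\end{equation}
Thus a trace determines $\kappa_e$ whenever $m_e>0$.

\begin{defn}
An interior vertex $v$ is \emph{degenerate} for a trace if $x_v=0$, or if $y_h=0$ for
some $h$ at $v$. The \emph{generic part of the secular manifold}, $\SG$, consists of the
$\kappa$ for which $X(\kappa)$ is spanned by one trace with no degenerate vertex.
\end{defn}

If no vertex is degenerate, then every $m_e$ is positive, and $x_v^2=m_e>0$ at the
boundary vertices too. So $n\in\G$ if and only if $k_n\lv\in\SG$.

\subsection{Loops and the bad set}
Call a trace \emph{even} if $y_h=y_{\hat h}$ on every loop, and let $X^+(\kappa)$ be the
space of even traces. Exchanging $y_h$ and $y_{\hat h}$ on a loop $e$ preserves
\eqref{eq:trace}. A vector that is odd under this exchange has $y_h=-y_{\hat h}$ and all
other entries zero. If it is non-zero, it solves \eqref{eq:trace} exactly when
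$\kappa_e=0$, and we then call it a \emph{loop state}. Therefore
\begin{equation}\label{eq:split}
X(\kappa)=X^+(\kappa)\oplus
\operatorname{span}\{\text{one loop state for each loop $e$ with $\kappa_e=0$}\}.
\end{equation}

\begin{defn}
The \emph{bad set} $B\subset\T^{\E}$ consists of the $\kappa$ such that either
$X^+(\kappa)$ contains a non-zero trace with a degenerate vertex, or
$\kappa_e=\kappa_{e'}=0$ for two distinct loops $e,e'$.
\end{defn}

\begin{lem}\label{lem:bad}
We have $\SG=\{\kappa:X^+(\kappa)\ne0\}\setminus B$, and the sets $B$ and $\SG\cup B$ are
compact. Outside $\SG\cup B$, the space $X(\kappa)$ is zero or is spanned by one loop
state.
\end{lem}

\begin{proof}
Let $\kappa\notin B$ and $X^+(\kappa)\neq0$. Then $\dim X^+(\kappa)=1$, since otherwise
some non-zero even trace would vanish at a given interior vertex. No loop has
$\kappa_e=0$, since that would give $y_h=y_{\hat h}=-y_h$. Hence $\kappa\in\SG$.
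Conversely, loop states have degenerate vertices, so for $\kappa\in\SG$ the second
summand in \eqref{eq:split} is absent. Thus $X^+(\kappa)\neq0$ and $\kappa\notin B$.
Compactness follows by restricting to traces of norm one, and the last claim follows
from \eqref{eq:split}.
\end{proof}

\subsection{The Barra--Gaspard measure}
For $\kappa\in\SG$ we normalize the trace by $\sum_em_e=1$. It is then unique up to
sign. The next lemma is in \cite{CdV15}, and we prove it with the unitary matrix of
\cite{KS}.

\begin{lem}\label{lem:normal}
The set $\SG$ is a smooth hypersurface with normal vector $m=(m_e)_{e\in\E}$. Up to
sign, the normalized trace depends continuously on $\kappa\in\SG$.
\end{lem}

\begin{proof}
Every complex vector $(z_h)$ is uniquely $x+iy$, where the complex vector $x$ is constant
on the half-edges at each vertex, and the complex vector $y$ sums to zero at each vertex.
These two subspaces are orthogonal, so $S(x+iy)=x-iy$ is unitary, and so is the matrix
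$U_\kappa$ defined by $(U_\kappa z)_{\hat h}=e^{i\kappa_e}(Sz)_h$. Conjugating $x$ and
$y$ exchanges the two equations of $U_\kappa z=z$ that belong to an edge. Hence
$\ker(1-U_\kappa)$ is the complexification of $X(\kappa)$.

Near a point of $\SG$, the matrix $U_\kappa$ therefore has exactly one eigenvalue
$e^{i\theta(\kappa)}$ close to $1$. It is simple, so it and its eigenline are smooth in
$\kappa$. Having no degenerate vertex is an open condition, so locally
$\SG=\{\theta=0\}$. On this set, first order perturbation theory gives
$\partial\theta/\partial\kappa_e=(|z_h|^2+|z_{\hat h}|^2)/\|z\|^2=m_e>0$.
\end{proof}

With $\hat n=m/\|m\|$ and the surface element $ds$, the \emph{Barra--Gaspard measure}
\cite{BG} on $\SG$ is
\[
d\nu=\frac{\pi}{L}\,\frac{\hat n\cdot\lv}{(2\pi)^E}\,ds .
\]
Its density is strictly positive.

\section{Generic eigenfunctions}\label{sec:generic}

\begin{thm}\label{thm:generic}
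Let $\Gamma$ be a graph as in Section \ref{sec:prelim}.
\begin{enumerate}
\item For a residual set of $\lv\in\R_+^{\E}$, which also has full measure, the spectrum
is simple and $\N=\G\sqcup\Lp$.
\item If $\lv$ is rationally independent, then $\G$ and $\Lp$ have densities, and
\[
d(\G)=1-d(\Lp)=1-\frac1{2L}\sum_{e\text{ a loop}}l_e .
\]
\end{enumerate}
\end{thm}

Both parts are consequences of the following dimension count.

\subsection{The dimension of the bad set}

\begin{prop}\label{prop:dim}
The set $B$ is semialgebraic and $\dim B\le E-2$.
\end{prop}

\begin{proof}
The condition on two loops defines subtori of dimension $E-2$. The rest of $B$ is the
projection of the semialgebraic set $Y$ of triples $(\kappa,x,y)$, where
$(x,y)\in X^+(\kappa)$ is non-zero and has a degenerate vertex. The fibres of this
projection contain rays, so by (S) it suffices to prove that $\dim Y\le E-1$.

At a point of $Y$, let $0<M_1<\dots<M_c$ be the distinct non-zero amplitudes, put
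$M_0=0$, and let $\E_j=\{e:m_e=M_j\}$. The sets $\E_0,\dots,\E_c$, together with the signs
(in $\{-1,0,1\}$) of all $x_v$ and $y_h$, form the \emph{type} of the point. There are
finitely many types, so it is enough to treat the set $Y_\tau$ of points of one type
$\tau$. Let $\mathcal M\subset\R^c$ be the set of vectors $M=(M_1,\dots,M_c)$ that occur
on $Y_\tau$.

Since $|y_h|=\sqrt{m_e-x_v^2}$, the Kirchhoff condition at $v$ reads
\begin{equation}\label{eq:kirch}
\sum_{j:\,a_{v,j}\ne0}a_{v,j}\sqrt{M_j-x_v^2}=0,\qquad\text{where}\quad
a_{v,j}=\sum_{h\text{ at }v,\ h\text{ in }\E_j}\sign y_h .
\end{equation}
Call $v$ \emph{balanced} if all $a_{v,j}$ vanish. Call $v$ \emph{free} if it is balanced
and $x_v$ and all $y_h$ at $v$ are non-zero. Let $p$ be the number of free vertices.

\smallskip\noindent\emph{Step 1: parameters.} We claim that
\begin{equation}\label{eq:step1}
\dim Y_\tau\le\dim\mathcal M+|\E_0|+p .
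\end{equation}
Fix $M$. If $x_v=0$, or $y_h=0$ for some $h$ at $v$, then $x_v^2\in\{M_0,\dots,M_c\}$. If
$v$ is not balanced, let $M_*$ be the least $M_j$ that appears in \eqref{eq:kirch}. As a
function of $x_v^2$, the left side is analytic on $(-\infty,M_*)$, and its derivative is
unbounded at $M_*$. Its zero set is thus discrete and semialgebraic, hence finite. So
$x_v$ has finitely many possible values at every vertex that is not free. Next, $M$, $x$
and the type determine $y$, and by \eqref{eq:kappa} they determine $\kappa_e$ for
$e\notin\E_0$. The fibres of $Y_\tau\to\mathcal M$ therefore have dimension at most
$p+|\E_0|$, which proves \eqref{eq:step1}.

\smallskip\noindent\emph{Step 2: counting half-edges.} Call an edge \emph{shared} if its
amplitude is non-zero and equals that of another edge. If there are $q$ shared edges,
then $c+|\E_0|\le E-q/2$.

At a balanced vertex, each half-edge $h$ with $y_h\neq0$ has a partner $h'$ with
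$y_{h'}=-y_h$. Since the trace is even, $h'$ lies on a different edge, so the edge of $h$
is shared. A free vertex has even degree, hence degree at least four, and all its
half-edges lie on shared edges. Thus $4p\le2q$, and
\begin{equation}\label{eq:step2}
c+|\E_0|+p\le E .
\end{equation}
The inequality is strict if some shared edge has an endpoint that is not free.

\smallskip\noindent\emph{Step 3: the degenerate vertex.} There is a degenerate vertex $v$
at which some $z_h\neq0$. Indeed, if $\E_0=\emptyset$, any degenerate vertex will do.
Otherwise, by connectedness, some vertex meets both an edge in $\E_0$ and an edge outside
$\E_0$, and this vertex is interior and has $x_v=0$.

Suppose that $v$ is not balanced. We have $x_v^2=M_i$ for an index $i\ge0$ determined by
the type, and $a_{v,i}=0$ because $y_h=0$ on the half-edges of $\E_i$ at $v$. Substituting
$x_v^2=M_i$ in \eqref{eq:kirch} expresses some $M_j$, with $j\neq i$, as a function of the
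other coordinates of $M$. Hence $\dim\mathcal M\le c-1$.

Suppose that $v$ is balanced. Then $v$ meets a shared edge. This was shown in Step 2 if
some $y_h$ at $v$ is non-zero. If they all vanish, every edge at $v$ has amplitude
$x_v^2>0$, and there are at least two such edges because $\deg v\ge3$. As $v$ is not
free, \eqref{eq:step2} is strict.

In both cases \eqref{eq:step1} and \eqref{eq:step2} give $\dim Y_\tau\le E-1$.
\end{proof}

\subsection{Equidistribution}
The next lemma is the case that we need of the theorem of Barra and Gaspard
\cite{BG,BWinn,CdV15}. We set $\nu(B)=0$.

\begin{lem}\label{lem:equi}
Let $\lv$ be rationally independent, and let $A$ be either $B$ or a union of connected
components of $\SG$. Then $\{n\in\N:k_n\lv\in A\}$ has density $\nu(A)$.
\end{lem}

\begin{proof}
For $\xi\in\T^{\E}$ let $N(\xi)=\#\{t\in[0,1]:\xi-t\lv\in A\}$. By Lemma \ref{lem:bad},
$A\cup B$ is compact, and hence so is
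\[
D=\bigl(B+[0,1]\lv\,\bigr)\cup A\cup\bigl(A+\lv\,\bigr).
\]
It has measure zero by Proposition \ref{prop:dim} and Lemma \ref{lem:normal}. For
$\xi\notin D$, the segment $\xi-[0,1]\lv$ avoids $B$, has its endpoints outside $A$, and
crosses $A$ transversally because $m\cdot\lv>0$. So $N$ is finite and locally constant
outside $D$.

Every $k>0$ with $k\lv\in A$ is one of the $k_n$, so (W) gives $N(k\lv)\le C$ for $k>1$.
These points are dense in $\T^{\E}$, so $N\le C$ outside $D$. Applying (K) to the Riemann
integrable function $\min(N,C)$, we get
\[
\frac{\#\{0<k\le K:k\lv\in A\}}{K}=\frac1K\int_1^KN(k\lv)\,dk+O(1/K)
\longrightarrow\frac1{(2\pi)^E}\int_{\T^{\E}}N=\frac L\pi\,\nu(A).
\]
The last equality is trivial for $A=B$. Otherwise it is the change of variables
$(\kappa,t)\mapsto\kappa+t\lv$ on $A\times[0,1]$, whose Jacobian is $\hat n\cdot\lv$. The
eigenvalues counted are simple if $A\subset\SG$, and have multiplicity at most $C$ if
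$A=B$. Dividing by (W) completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:generic}}
By Lemma \ref{lem:bad}, every $n\in\N$ with $k_n\lv\notin B$ lies in $\G\sqcup\Lp$.

(1) Let $\widetilde B\subset\R^{\E}$ be the lift of $B$. The lengths for which some
$k_n\lv$ lies in $B$ belong to the image of $\widetilde B\times(0,\infty)$ under
$(\kappa,k)\mapsto\kappa/k$. This image is a countable union of compact sets, and it has
measure zero by Proposition \ref{prop:dim}. Hence it is also meagre.

(2) By Lemma \ref{lem:equi}, the indices with $k_n\lv\in B$ have density zero. Any other
index lies in $\Lp$ exactly when $k_n\in(2\pi/l_e)\N$ for some loop $e$, by
\eqref{eq:split}. These progressions are disjoint and lie in the spectrum. By (W), the
progression of $e$ contributes the density $(l_e/2\pi)/(L/\pi)=l_e/2L$. \qed

\section{Existence and symmetry of the nodal and Neumann statistics}\label{sec:symmetry}

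Let $\Sigma_i$ be the connected components of $\SG$, and let
$\G_i=\{n\in\N:k_n\lv\in\Sigma_i\}$. The unions of these countably many sets form a
$\sigma$-algebra $\mathcal F_{\G}$ on $\G$. When $\lv$ is rationally independent,
$d(\G)\ge1/2$ by Theorem \ref{thm:generic}, and we define $P(A)=d(A)/d(\G)$ for sets
$A\subset\G$ that have a density.

\begin{thm}\label{thm:symmetry}
Let $\lv$ be rationally independent.
\begin{enumerate}
\item $P$ is a probability measure on $(\G,\mathcal F_{\G})$, and
$P(\G_i)=\nu(\Sigma_i)/\nu(\SG)>0$ for every $i$.
\item The surpluses $\sigma$ and $\omega$ are random variables on this space, and take
finitely many values.
\item For all integers $a$ and $b$,
\[
P(\sigma=a,\ \omega=b)=P\bigl(\sigma=\beta-a,\ \omega=\beta-|\partial\Gamma|-b\bigr).
\]
In particular, $\mathbb E\sigma=\beta/2$ and $\mathbb E\omega=(\beta-|\partial\Gamma|)/2$.
\item Every value that the pair $(\sigma,\omega)$ attains has positive probability.
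\end{enumerate}
\end{thm}

We first write the two surpluses in terms of the trace, and then describe the symmetries
of the trace.

\subsection{The nodal surplus}
Orient the edges, and let $Z\subset\R^{\E}$ be the cycle space: the space of edge flows
whose inflow equals their outflow at every vertex. It has dimension $\beta$. For a trace
with no degenerate vertex, and an edge $e$ with half-edges $h$ at $v$ and $\hat h$ at
$w$, put
\[
r_e=\frac1{m_e}\Bigl(\frac{y_h}{x_v}+\frac{y_{\hat h}}{x_w}\Bigr),
\qquad\qquad R(j)=\sum_{e\in\E}r_e\,j_e^2\quad(j\in Z).
\]
We write $\ind$ for the number of negative squares of a quadratic form.

\begin{lem}\label{lem:nodal}
For $n\in\G$, the form $R$ of the trace of $f_n$ is non-degenerate, and
$\sigma(n)=\ind R$.
\end{lem}

\begin{proof}
Rescale so that $k_n=1$, and write $f=f_n$. The form $Q(g)=\int(g'^2-g^2)$, on continuous
and edgewise $H^1$ functions, has index $n$ and kernel $\R f$. Insert vertices, at points
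where $f\neq0$, so that the graph is cut into pieces of length less than $\pi$. Then $Q$
is positive definite on the functions that vanish at all old and new vertices. A
$Q$-orthogonal complement to these is given by the functions that solve $g''=-g$ on every
piece. On this complement, $Q$ still has index $n$ and kernel $\R f$.

Such a function is determined by its vertex values, which we write as $g(a)=u_af(a)$. For
a piece $I=[a,b]$ of length $t$, let $r_I=\sin t/(f(a)f(b))$. The outgoing derivative of
$f$ at $a$ is $\partial_If(a)=(f(b)-f(a)\cos t)/\sin t$, and similarly at $b$. So
\begin{align*}
\int_I(g'^2-g^2)&=\frac{(g(a)^2+g(b)^2)\cos t-2g(a)g(b)}{\sin t}\\
&=\frac{(u_b-u_a)^2}{r_I}-u_a^2f(a)\partial_If(a)-u_b^2f(b)\partial_If(b).
\end{align*}
When we sum over the pieces, the last two terms cancel by the Kirchhoff conditions for
$f$. This leaves $Q(g)=\sum_I(u_b-u_a)^2/r_I$.

Now consider $\widetilde R(j)=\sum_Ir_Ij_I^2$ on all real vectors $(j_I)$. A piece
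contains one zero of $f$ if $r_I<0$, and none if $r_I>0$. So $\widetilde R$ is
non-degenerate and has index $\phi(n)$. The map $g\mapsto j$, with $j_I=(u_b-u_a)/r_I$,
has kernel $\R f$ and satisfies $\widetilde R(j)=Q(g)$. On its image, $\widetilde R$ is
therefore non-degenerate with index $n$. The $\widetilde R$-orthogonal complement of this
image is
\[
\Bigl\{j:\ \sum_Ij_I(u_b-u_a)=0\ \text{ for all }u\Bigr\},
\]
which is the cycle space. Hence $\widetilde R$ is non-degenerate on the cycle space, with
index $\phi(n)-n$.

Finally, a flow in the cycle space is constant along each original edge $e$. The
imaginary part of \eqref{eq:kappa}, applied to a piece $I\subset e$, gives
$m_er_I=\partial_If(a)/f(a)+\partial_If(b)/f(b)$. The terms at the inserted vertices
cancel, so $\sum_{I\subset e}r_I=r_e$. Thus $\widetilde R$ restricts to $R$.
\end{proof}

\subsection{The Neumann surplus}
For $v\in\Vin$ put $\varepsilon_v=\sum_{h\text{ at }v}\sign(x_vy_h)$. The following
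identity is \cite[Lemma 3.5]{Thesis}.

\begin{lem}\label{lem:neumann}
For $n\in\G$,
\[
\omega(n)=\sigma(n)-\frac{|\partial\Gamma|}2+\frac12\sum_{v\in\Vin}\varepsilon_v .
\]
\end{lem}

\begin{proof}
Let $f=f_n$. Since $(ff')'=f'^2-k_n^2f^2$, the product $ff'$ changes from negative to
positive at each zero of $f$, and from positive to negative at each zero of $f'$. Let
$s_h$ be the sign of $ff'$ just inside the half-edge $h$, with the derivative directed
away from the vertex. Then $s_h=\sign(x_vy_h)$ at an interior vertex, and $s_h=-1$ at a
boundary vertex. Along an edge the sign goes from $s_h$ to $-s_{\hat h}$, so the edge
contributes $-(s_h+s_{\hat h})/2$ to $\phi-\mu=\sigma-\omega$. Now sum over the edges.
\end{proof}

\subsection{Flips}
For $W\subset\V$, the \emph{flip} of $W$ replaces $y_h$ by $-y_h$ for all half-edges at
vertices of $W$. We denote the result by $(x,y^W)$. The \emph{random trace} is the
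normalized trace, up to sign, at a point $\kappa\in\SG$ drawn from $\nu/\nu(\SG)$. Here
$\lv$ is rationally independent, so that $\nu(\SG)=d(\G)$ by Lemma \ref{lem:equi}.

\begin{lem}\label{lem:flip}
If at most one edge joins $W$ to $\V\setminus W$, then the flip of $W$ preserves the law
of the random trace.
\end{lem}

\begin{proof}
Let $e$ be the joining edge, or any edge if there is none, and let $\pi_e$ be the
projection of $\T^{\E}$ that forgets $\kappa_e$. By Lemma \ref{lem:normal}, $\pi_e$ is a
local diffeomorphism on $\SG$, with Jacobian $\hat n_e$. So for a non-negative Borel
function $F$ of the trace up to sign,
\begin{equation}\label{eq:fibres}
\int_{\SG}F\,d\nu=\frac{\pi}{L(2\pi)^E}\int_{\T^{\E\setminus\{e\}}}\
\sum_{\kappa\in\SG\cap\pi_e^{-1}(\xi)}F(x,y)\,\frac{m\cdot\lv}{m_e}\ d\xi .
\end{equation}

Let $\kappa\in\SG$ have the trace $(x,y)$. The flip conjugates the $z_h$ at $W$, so it
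preserves the Kirchhoff conditions, evenness and all amplitudes. Hence $(x,y^W)$ is an
even trace at a unique point $\kappa^W$, given by \eqref{eq:kappa}. The same formula shows
that $\pi_e(\kappa^W)=\rho(\pi_e(\kappa))$, where $\rho$ changes the signs of the
coordinates of the edges with both ends in $W$.

By Proposition \ref{prop:dim}, $\pi_e(B)$ has measure zero. So for almost every $\xi$,
neither $\xi$ nor $\rho(\xi)$ lies in $\pi_e(B)$. For such $\xi$, Lemma \ref{lem:bad}
shows that $\kappa\mapsto\kappa^W$ maps the fibres of $\SG$ over $\xi$ and over
$\rho(\xi)$ to each other, and it is its own inverse. It preserves $m$, and $\rho$
preserves $d\xi$. Thus \eqref{eq:fibres} is unchanged when $F(x,y)$ is replaced by
$F(x,y^W)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:symmetry}}
Lemma \ref{lem:equi} gives $d(\bigcup_{i\in J}\G_i)=\sum_{i\in J}\nu(\Sigma_i)$ for every
set $J$ of components, and each term is positive. This proves (1).

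Every $\kappa\in\SG$ comes from a generic eigenfunction: take $k=1$ and lengths congruent
to $\kappa$. So by Lemma \ref{lem:nodal}, $R$ is non-degenerate throughout $\SG$. It is
also continuous, so $\ind R$ is constant on each $\Sigma_i$, and the same holds for each
$\varepsilon_v$. By Lemmas \ref{lem:nodal} and \ref{lem:neumann}, the pair
$(\sigma,\omega)$ is bounded and is constant on each $\G_i$. This proves (2) and (4). It
also shows that the law of $(\sigma,\omega)$ under $P$ is obtained by evaluating the
formulas of these two lemmas on the random trace.

The flip of $W=\V$ changes $R$ to $-R$ and each $\varepsilon_v$ to $-\varepsilon_v$. It
therefore changes $(\sigma,\omega)$ to $(\beta-\sigma,\beta-|\partial\Gamma|-\omega)$, and
(3) follows from Lemma \ref{lem:flip}. \qed

\section{Binomial distributions}\label{sec:binomial}

\begin{defn}
The \emph{blocks} of $\Gamma$ are the connected components that remain when all bridges
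are removed. The graph is a \emph{tree of cycles} if every block is a single vertex
without edges, or has first Betti number one and hence is a cycle. It is a
\emph{$(3,1)$-regular tree} if it is a tree whose interior vertices all have degree three.
\end{defn}

\begin{thm}\label{thm:binomial}
Let $\lv$ be rationally independent.
\begin{enumerate}
\item If $\Gamma$ is a tree of cycles, then $\sigma\sim\mathrm{Bin}(\beta,\frac12)$.
\item If $\Gamma$ is a $(3,1)$-regular tree, then
$\omega+|\Vin|+1\sim\mathrm{Bin}(|\Vin|,\frac12)$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a block. Let $W_1,\dots,W_s$ be the vertex sets that lie beyond the bridges leaving
it. Together with the vertices of the block, they partition $\V$. The flip of the block is
therefore the composition of the flips of $\V,W_1,\dots,W_s$. By Lemma \ref{lem:flip}, it
preserves the law of the random trace. We combine this with the fact that a random vector
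of signs is uniform if its law is invariant under changing any single sign.

(1) Orient each of the cycles $C_1,\dots,C_\beta$ cyclically. Their indicator vectors form
a basis of $Z$, in which $R$ is diagonal with entries $R_i=\sum_{e\in C_i}r_e$. By Lemma
\ref{lem:nodal}, these entries are non-zero and $\sigma=\#\{i:R_i<0\}$. The flip of the
block $C_i$ changes the sign of $R_i$ and fixes the other entries. So the signs of the
$R_i$ are independent and uniform.

(2) Here $\sigma=0$ by Lemma \ref{lem:nodal}, and $|\partial\Gamma|=|\Vin|+2$. At an
interior vertex the three numbers $y_h$ are non-zero and sum to zero, so
$\varepsilon_v=\pm1$. Lemma \ref{lem:neumann} becomes
\[
\omega+|\Vin|+1=\#\{v\in\Vin:\varepsilon_v=1\}.
\]
Every vertex $v$ is a block, and its flip changes $\varepsilon_v$ alone. So the
$\varepsilon_v$ are independent and uniform.
\end{proof}

\section{Summary}

The bound $\dim B\le E-2$ gives both forms of genericity, and it is also what allows the
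equidistribution and flip arguments to ignore multiple eigenvalues. On $\SG$, the two
surpluses are read from the signature of $R$ and from the numbers $\varepsilon_v$.
Flipping the whole graph gives their joint symmetry, and flipping one block at a time gives
the binomial laws. By the central limit theorem, the latter yield the Gaussian limits of
\cite{Thesis} for trees of cycles and for $(3,1)$-regular trees.

\end{document}
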